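\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\KC}{KC}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof for hypergraphs with many Kneser colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix integers $k\geq 2$ and $r>\ell\geq 1$. Let $\KC(n,r,k,\ell)$ be the largest number of ways in which the hyperedges of an $r$-uniform hypergraph on $n$ vertices can be $k$-colored so that all color classes are $\ell$-intersecting. Hoppen, Kohayakawa and Lefmann found the asymptotic value of this function and the structure of the extremal hypergraphs for large $n$. We give a short, self-contained proof of their theorem, including its stability version and the exact result for four colors. The proof rests on one counting estimate, valid for every hypergraph, and one exchange of vertices.
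\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this paper are $r$-uniform, have vertex set $[n]=\{1,\ldots,n\}$, and are identified with their sets of hyperedges. Given a forbidden hypergraph $F$, one may ask which hypergraph has the most $k$-colorings of its hyperedges without a monochromatic $F$. A largest $F$-free hypergraph has $k^{\ex(n,F)}$ such colorings, where $\ex(n,F)$ is the Tur\'an number. Erd\H{o}s and Rothschild (see~\cite{Er}) conjectured that this is best possible for two colors when $F$ is a triangle. Yuster~\cite{Yu} proved their conjecture. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} extended it, for large $n$, to all complete graphs and $k\in\{2,3\}$, and showed that it fails for $k\geq4$. The Fano plane behaves in the same way~\cite{LPRS}.

Hoppen, Kohayakawa and Lefmann~\cite{HKL} studied the version of this question that corresponds to the Erd\H{o}s--Ko--Rado Theorem~\cite{EKR}. Fix $k\geq2$ and $r>\ell\geq1$. A \emph{$(k,\ell)$-Kneser coloring} of $H$ is a map $H\to[k]$ under which hyperedges of equal color share at least $\ell$ vertices. We write $\kappa(H)=\kappa(H,k,\ell)$ for the number of these maps and $\KC(n,r,k,\ell)$ for the maximum of $\kappa(H)$. The hypergraphs attaining the maximum are called \emph{extremal}. They turn out to be unions of $c=\lceil k/3\rceil$ stars.

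\begin{definition}\label{def:adm}
For a family $C$ of $\ell$-subsets of $[n]$, let $H_C$ consist of all $r$-subsets of $[n]$ that contain a member of $C$. We call $C$ and $H_C$ \emph{admissible} if $|C|=c$ and, unless $k=4$,
\begin{equation}\label{eq:sep}
|t\cup t'|\geq\min\{2\ell,\,r+1\}\qquad\text{for all distinct }t,t'\in C.
\end{equation}
We write $H_{n,r,k,\ell}$ for $H_C$ when $C$ consists of $c$ pairwise disjoint sets.
\end{definition}

Condition~\eqref{eq:sep} says that $t$ and $t'$ are disjoint if $r\geq2\ell-1$, and that $|t\cup t'|>r$ otherwise. The main result of~\cite{HKL} is made up of the following three statements, which are Theorems~1.4, 1.6, 1.7 and~1.9 in the extended version of that paper.

\begin{theorem}\label{thm:asy}
As $n\to\infty$, we have $\KC(n,r,k,\ell)=(1+o(1))\,\kappa(H_{n,r,k,\ell})$.
\end{theorem}

\begin{theorem}\label{thm:ext}
For $n$ sufficiently large, every extremal hypergraph equals $H_C$ for an admissible family $C$. If $k=4$, then moreover the two members of $C$ share exactly $\ell-1$ vertices.
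\end{theorem}

\begin{theorem}\label{thm:near}
For every $\eps>0$ and $n$ sufficiently large, all admissible hypergraphs $H$ satisfy $\kappa(H)\geq(1-\eps)\KC(n,r,k,\ell)$. There is also an $\eps_0>0$ such that, for $n$ sufficiently large, every hypergraph $H$ with $\kappa(H)\geq(1-\eps_0)\KC(n,r,k,\ell)$ is admissible.
\end{theorem}

We know of two earlier proofs. The original one analyzes a minimum cover of $H$ by $\ell$-sets and then separates the members of the cover one vertex at a time. It needs an inclusion--exclusion computation when $k\equiv1\pmod 3$, and a further classification of colorings when $k=4$. Clemens, Das and Tran~\cite{CDT} gave a shorter proof of Theorem~\ref{thm:ext} for $k=3$ and $k\geq5$. For $k\geq 5$ they go through a general stability theorem for intersecting structures. Their inputs are theorems of Erd\H{o}s--Ko--Rado and Hilton--Milner type and the bound of Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} on the number of maximal intersecting families. Their method gives a good explicit range for $n$, which we do not pursue.

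The proof below quotes no outside result and covers all $k\geq2$. It is shorter for two reasons. First, we read the centers of the stars directly from $H$, as its $\ell$-sets of large degree. This gives a two-sided estimate of $\kappa(H)$ for \emph{every} $H$ (Theorem~\ref{thm:count}), with no covers, maximal families or preliminary stability theorem. The same estimate supplies the upper bound, the lower bound and the second-order term that decides the case $k=4$. Second, we move a whole center to unused vertices in a single step (Lemma~\ref{lem:move}). A center with four colors is treated as two coinciding centers with two colors each, so the computation for $k\equiv1\pmod3$ disappears.

Several ingredients come from earlier work. Lemma~\ref{lem:star} is the classical argument behind the Erd\H{o}s--Ko--Rado Theorem for large $n$. Its application to frequent colors, together with the pigeonhole principle, appears in~\cite{HKL}. So do Lemma~\ref{lem:opt}, the product formula for colorings by stars, and the idea of comparing two configurations by exchanging vertices. Both~\cite{HKL} and~\cite{CDT} group colorings according to the stars that contain their color classes.

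Section~\ref{sec:prelim} fixes the notation and records two elementary facts. The counting estimate is proved in Section~\ref{sec:count} and is used in Section~\ref{sec:ext} to compare hypergraphs. The three theorems are deduced in Section~\ref{sec:asy}, and Section~\ref{sec:final} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

From now on, \emph{coloring} means $(k,\ell)$-Kneser coloring, and $n$ is large in terms of $r$, $k$ and $\ell$. All $O(\cdot)$ and $o(\cdot)$ estimates are uniform once these three parameters are fixed. Put
$$M=\binom{n-\ell}{r-\ell}\qquad\text{and}\qquad q=r\,n^{r-\ell-1},$$
so that $q\log n=o(M)$. Every $\ell$-set lies in $M$ of the $r$-sets, and two distinct $\ell$-sets lie together in at most $q$ of them.

\begin{lemma}\label{lem:star}
If an $\ell$-set $t$ lies in more than $q$ members of an $\ell$-intersecting family of $r$-sets, then it lies in all members.
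\end{lemma}

\begin{proof}
Suppose that a member $e$ does not contain $t$. Then $|e\cap t|<\ell$, so every member containing $t$ also contains a vertex of $e\setminus t$. At most $r\,n^{r-\ell-1}$ sets of size $r$ do so.
\end{proof}

Let $D$ be the largest product of a list of positive integers with sum at most $k$. Up to order, exactly one list of $3$'s and at most two $2$'s has sum $k$. It has $c$ entries, and we call it the \emph{standard list}.

\begin{lemma}\label{lem:opt}
The only lists attaining $D$ are the standard list and, if it has two $2$'s, the list obtained by merging them into a $4$.
\end{lemma}

\begin{proof}
A list attaining $D$ has sum $k$, as otherwise an entry could be increased. It has no entry~$1$, which could be added to another entry, and no entry $s\geq5$, which could be replaced by $2$ and $s-2$. Splitting every $4$ into two $2$'s preserves the product. The resulting list has at most two $2$'s, since $2^3<3^2$, so it is the standard list.
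\end{proof}

\begin{definition}
Let $C$ be a family of $\ell$-sets. A \emph{plan on $C$} is a map $f$ from a subset of $[k]$ onto $C$. It is \emph{full} if its domain is $[k]$. For an $r$-set $e$, let $d_f(e)$ be the number of colors $\sigma$ with $f(\sigma)\subseteq e$. For a hypergraph $H$, put
$$p(f)=\prod_{t\in C}|f^{-1}(t)|,\qquad w_H(f)=\prod_{e\in H}d_f(e),\qquad w(f)=w_{H_C}(f).$$
The plan $f$ is \emph{optimal} if $p(f)=D$.
\end{definition}

A map $H\to[k]$ \emph{follows} a full plan $f$ if, for all $\sigma$, every hyperedge of color $\sigma$ contains $f(\sigma)$. There are exactly $w_H(f)$ such maps, and all of them are colorings.

For every plan $f$ on $C$ and every $H$, we have
\begin{equation}\label{eq:w}
w_H(f)\leq w(f)=p(f)^M\,2^{O(q)}.
\end{equation}
The inequality holds because $1\leq d_f\leq k$ on $H_C$ and $d_f=0$ elsewhere. For the equality, note that $|C|\leq k$, so only $O(q)$ hyperedges of $H_C$ contain two members of $C$. Each $t\in C$ lies in $M-O(q)$ of the other hyperedges, and each of these contributes a factor $|f^{-1}(t)|$.

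By Lemma~\ref{lem:opt}, optimal plans are full, and any two optimal plans on $c$ pairwise disjoint $\ell$-sets differ only by a relabeling of vertices and colors. Let $W$ be the common value of $w(f)$ for these plans, so that $W=D^M2^{O(q)}$. Let $N\geq1$ be the number of optimal plans on a family of size $c$, which depends only on $k$.

\section{Bounds on $\kappa(H,k,\ell)$}\label{sec:count}

Call an $\ell$-set \emph{heavy} in $H$ if it lies in more than $kq$ hyperedges of $H$. If $|C|\leq k$, then the heavy sets of $H_C$ are exactly the members of $C$, since any other $\ell$-set lies in at most $|C|q$ hyperedges of $H_C$.

\begin{theorem}\label{thm:count}
Let $H$ be any hypergraph and let $C$ be the family of its heavy sets. Then, with both sums taken over plans on $C$,
$$\Bigl|\,\kappa(H)-\sum_{f\text{ full}}w_H(f)\Bigr|\leq 2^{o(M)}\sum_{g\text{ not full}}p(g)^M.$$
\end{theorem}

\begin{proof}
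Given a coloring of $H$, set $g(\sigma)=t$ whenever $t\in C$ lies in more than $q$ hyperedges of color $\sigma$. By Lemma~\ref{lem:star}, such a set $t$ lies in all hyperedges of color $\sigma$. No other $\ell$-set does, because there are more than $q$ of these hyperedges. So $g$ is well defined, and it is onto $C$ by the pigeonhole principle. Thus every coloring determines a plan $g$ on $C$. Call the coloring \emph{exceptional} if $g$ is not full.

A coloring that is not exceptional follows exactly one full plan on $C$, namely $g$. An exceptional coloring follows between $0$ and $k^k$ of them. Hence the left-hand side is at most $k^k$ times the number of exceptional colorings.

We now count the colorings that determine a given plan $g$. Let $\sigma$ be a color outside the domain of $g$. Every $\ell$-set, heavy or not, lies in at most $kq$ hyperedges of color $\sigma$. If $e$ is one hyperedge of this color, then every other one contains an $\ell$-subset of $e$. So the color class of $\sigma$ has size at most $\binom r\ell kq$. The classes of all colors outside the domain can therefore be chosen in $n^{O(q)}=2^{o(M)}$ ways. Each remaining hyperedge $e$ has at most $d_g(e)$ possible colors. By~\eqref{eq:w}, this leaves at most $p(g)^M2^{O(q)}$ ways to finish the coloring.
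\end{proof}

A plan $f$ that is not optimal has $p(f)\leq D-1$, and $2^{o(M)}(D-1)^M=o(W)$. There are $O(1)$ plans on $C$, so Theorem~\ref{thm:count} and~\eqref{eq:w} give
\begin{equation}\label{eq:main}
\kappa(H)=S(H)+o(W),\qquad\text{where}\quad S(H)=\sum_{f\text{ optimal on }C}w_H(f).
\end{equation}

\section{Extremal hypergraphs}\label{sec:ext}

In view of~\eqref{eq:main}, our task is to maximize $S(H)$.

\begin{theorem}\label{thm:S}
If $H$ is admissible, then $S(H)=NW$. Otherwise, $S(H)\leq(N-k^{-2})W$.
\end{theorem}

We first bound the individual terms of the sum.

\begin{lemma}\label{lem:move}
Let $f$ be an optimal plan on a family $C$.
\begin{itemize}
\item[(a)] We have $w(f)\leq W$.
\item[(b)] If distinct $t,t'\in C$ violate~\eqref{eq:sep} and $|f^{-1}(t)|=3$, then $w(f)\leq(1-k^{-2})W$.
\item[(c)] If $C$ is admissible, then $w(f)=W$.
\end{itemize}
\end{lemma}

\begin{proof}
Partition $[k]$ into the fibers of $f$, and split a fiber of size $4$, if there is one, into two pairs. By Lemma~\ref{lem:opt}, this gives $c$ \emph{blocks}, each of size $2$ or $3$. Take a block $B$, of size $s$, on which $f$ has the value $t$. Choose an $\ell$-set $u$ disjoint from all members of $C$. Let $f'$ be obtained from $f$ by sending $B$ to $u$ instead of $t$. Then $f'$ is an optimal plan on its image, and we claim that $w(f)\leq w(f')$.

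For an $r$-set $e$, let $x(e)$ be the number of colors $\sigma\notin B$ with $f(\sigma)\subseteq e$. This is a sum of block sizes, so $x(e)\neq1$. With $e$ ranging over the $r$-subsets of $[n]$, we have
$$w(f)=\prod_{e}\max\{1,x(e)\}\cdot\prod_{e\supseteq t}\psi(x(e)),\qquad\text{where}\quad\psi(x)=\frac{x+s}{\max\{1,x\}}.$$
The same formula with $u$ in place of $t$ gives $w(f')$. Since $s\geq1+s/2$, we have
\begin{equation}\label{eq:psi}
\psi(0)\geq\psi(2)>\psi(3)>\cdots,
\end{equation}
and the first inequality is strict if $s=3$.

Let $\tau$ be a permutation of $[n]$ that exchanges $t$ with $u$ and fixes all other vertices. It maps the $r$-sets containing $t$ bijectively to those containing $u$, so
\begin{equation}\label{eq:ratio}
\frac{w(f)}{w(f')}=\prod_{e\supseteq t}\frac{\psi(x(e))}{\psi(x(\tau e))}.
\end{equation}
If $e\supseteq t$, then $\tau e\subseteq e\cup u$. The members of $C$ avoid $u$, so those contained in $\tau e$ are also contained in $e$. Hence $x(\tau e)\leq x(e)$, and by~\eqref{eq:psi} every factor in~\eqref{eq:ratio} is at most $1$. This proves the claim. Moving the $c$ blocks in this way, one after another, produces an optimal plan on $c$ pairwise disjoint sets. This gives~(a).

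For~(b), take $B=f^{-1}(t)$. Since $|t\cup t'|\leq r$, there is an $r$-set $e\supseteq t\cup t'$ that avoids $u$. Then $\tau e$ avoids $t$. As $t'$ meets $t$, it is not contained in $\tau e$, so $x(\tau e)<x(e)\leq k-3$. The corresponding factor in~\eqref{eq:ratio} is thus a fraction smaller than $1$ with denominator $x(e)(x(\tau e)+3)\leq k^2$. Therefore $w(f)\leq(1-k^{-2})w(f')\leq(1-k^{-2})W$.

Part~(c) is the definition of $W$ if $k\neq4$ and $r\geq2\ell$. If $k\neq4$ and $r<2\ell$, then no $r$-set contains two members of $C$. If $k=4$, then $f$ has two fibers of size $2$, and $2+2=2\cdot2$. In both of these cases, $d_f(e)=\prod_{t\in C,\,t\subseteq e}|f^{-1}(t)|$ for all $e\in H_C$. So $w(f)=D^M$ for every admissible $C$, including those with pairwise disjoint members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $C$ be the family of heavy sets of $H$. If $H$ is admissible, then $H=H_C$ with $C$ admissible, and Lemma~\ref{lem:move}(c) gives $S(H)=NW$.

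Suppose that $H$ is not admissible. We may assume that there is an optimal plan on $C$, so $|C|\in\{c-1,c\}$ by Lemma~\ref{lem:opt}. Every term of $S(H)$ is at most $W$, by~\eqref{eq:w} and Lemma~\ref{lem:move}(a). There are three cases.

\emph{Case 1: $|C|=c-1$.} Fix an $\ell$-set $u\notin C$. Every optimal plan $f$ on $C$ has a fiber of size~$4$. Sending two colors of this fiber to $u$ gives six optimal plans on $C\cup\{u\}$, and each of them determines $f$. So $S(H)$ has at most $N/6$ terms, and $S(H)\leq NW/6$.

\emph{Case 2: $|C|=c$ and $H\neq H_C$.} If $H\not\subseteq H_C$, then $S(H)=0$. Otherwise $H$ omits some $e\in H_C$. For every optimal plan $f$ on $C$ we have $d_f(e)\geq2$, so $w_H(f)\leq w(f)/2$. Hence $S(H)\leq NW/2$.

\emph{Case 3: $|C|=c$ and $H=H_C$.} Then $k\neq4$ and some distinct $t,t'\in C$ violate~\eqref{eq:sep}. In particular $c\geq 2$, so $k\geq5$ and the standard list contains a $3$. Thus one of the $N$ optimal plans on $C$ sends exactly three colors to $t$, and Lemma~\ref{lem:move}(b) gives $S(H)\leq(N-k^{-2})W$.

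Since $N/2\leq N-k^{-2}$, the bound holds in all cases.
\end{proof}

\subsection{The case $k=4$}
For four colors, Theorem~\ref{thm:count} is accurate enough to single out the best admissible hypergraph.

\begin{theorem}\label{thm:four}
Let $k=4$ and let $n$ be sufficiently large. Among the families $C=\{t,t'\}$ of two distinct $\ell$-sets, $\kappa(H_C)$ is largest exactly when $|t\cap t'|=\ell-1$.
\end{theorem}

\begin{proof}
Let $m$ be the number of $r$-sets containing $t\cup t'$. A full plan $f$ on $C$ that sends $s$ colors to $t$ has $w(f)=(s(4-s))^{M-m}4^m$. There are six full plans with $s=2$ and eight with $s\in\{1,3\}$. Every plan $g$ on $C$ that is not full has $p(g)\leq2$. Hence Theorem~\ref{thm:count} gives
$$\kappa(H_C)=6\cdot4^M+\bigl(8\,(4/3)^m+o(1)\bigr)\,3^M.$$
Increasing the integer $m$ raises $8(4/3)^m$ by at least $8/3$, so a best family must maximize $m$. This happens exactly when $|t\cup t'|=\ell+1$, and all such families are isomorphic.
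\end{proof}

\section{The asymptotic value of $\KC(n,r,k,\ell)$}\label{sec:asy}

\begin{proof}[Proof of Theorems~\ref{thm:asy}, \ref{thm:ext} and~\ref{thm:near}]
By~\eqref{eq:main} and Theorem~\ref{thm:S}, every admissible hypergraph, and in particular $H_{n,r,k,\ell}$, has $(N+o(1))W$ colorings. Every other hypergraph has at most $(N-k^{-2}+o(1))W$ colorings. Therefore
$$\KC(n,r,k,\ell)=(1+o(1))NW.$$
Theorem~\ref{thm:asy} follows, as does Theorem~\ref{thm:near} with $\eps_0=1/(2k^2N)$. In particular, extremal hypergraphs are admissible for large $n$. Together with Theorem~\ref{thm:four}, this proves Theorem~\ref{thm:ext}.
\end{proof}

We also recover the classification of the stable cases~\cite[Theorem~1.11]{HKL}. The problem is called \emph{stable} if for every $\eps>0$ there is a $\delta>0$ with the following property for large $n$: whenever $H^*$ is extremal and $\kappa(H)>(1-\delta)\kappa(H^*)$, the hypergraph $H$ differs from some copy of $H^*$ in fewer than $\eps|H^*|$ hyperedges.

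\begin{cor}
The problem is stable if and only if $k\leq3$, or $k=4$ and $\ell=1$, or $k\geq5$ and $r\geq2\ell-1$.
\end{cor}

\begin{proof}
In the listed cases all admissible hypergraphs are isomorphic, so Theorem~\ref{thm:near} gives stability. In the other cases there are two non-isomorphic admissible families: one with pairwise disjoint members, and one in which a single pair of members shares a single vertex. Let $H^*=H_{C^*}$ be extremal, and choose an admissible $C$ that is not isomorphic to $C^*$. Then $\kappa(H_C)=(1-o(1))\kappa(H^*)$. Every copy of $C^*$ omits a member of $C$, so every copy of $H^*$ omits at least $M-cq$ hyperedges of $H_C$. As $|H^*|\leq cM$, stability fails for $\eps=1/(2c)$.
\end{proof}

\subsection{The values of $N$ and $W$}
The standard list $s_1,\ldots,s_c$ has $j=3c-k$ entries equal to~$2$. It follows from the definitions that
$$D=2^j3^{c-j},\qquad N=\binom cj\frac{k!}{2^j\,6^{c-j}},\qquad W=\prod_{\emptyset\neq I\subseteq[c]}\Bigl(\sum_{i\in I}s_i\Bigr)^{a_I}.$$
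Here $a_I$ is the number of $r$-sets $e$ with $\{i\colon t_i\subseteq e\}=I$, for fixed pairwise disjoint $\ell$-sets $t_1,\ldots,t_c$. If $k\leq4$ or $r<2\ell$, then $W=D^M$.

\section{Concluding remarks}\label{sec:final}

For large $n$, Theorem~\ref{thm:ext} determines the extremal hypergraph up to isomorphism unless $k\geq5$ and $r<2\ell-1$. In that range, Hoppen, Kohayakawa and Lefmann~\cite{HKL} conjectured that any two centers of an extremal hypergraph share exactly $2\ell-r-1$ vertices. Our argument does not decide this. There, every plan $f$ on an admissible family has $w(f)=p(f)^M$, so the sum over full plans in Theorem~\ref{thm:count} is the same for all admissible hypergraphs. Choosing among them requires a finer count of the exceptional colorings.

We have considered only fixed $r$, $k$ and $\ell$ with $n$ large, which is the setting of the original theorem. For two colors, the value of $\KC(n,r,2,\ell)$ is determined for every $n$ in~\cite{HKL} by a separate argument. For $k\geq5$, Clemens, Das and Tran~\cite{CDT} obtain the conclusion of Theorem~\ref{thm:ext} as soon as $n\geq Ak^2r(r-\ell)$, where $A$ is an absolute constant. The crude bound on the small color classes that we use in Theorem~\ref{thm:count} does not reach that range.

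\end{document}
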